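\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,dsfont,amsmath,amsthm}
\usepackage{fullpage}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\un}{\mathds{1}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theoreme}{Th\'eor\`eme}

\title{A direct proof of Vial's theorem on representable Chow groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Vial, a Chow motive with representable Chow groups
over an algebraically closed field is a sum of Lefschetz motives and
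of twisted $\h_1$'s of abelian varieties. We deduce this from the
localization sequence and Poincar\'e's complete reducibility theorem,
using neither birational motives nor numerical equivalence.

\vskip 0.5\baselineskip

\begin{center}{\bf R\'esum\'e}\end{center}
\noindent{\bf Une preuve directe du th\'eor\`eme de Vial sur les
groupes de Chow repr\'esentables.} Nous d\'eduisons ce th\'eor\`eme de
la suite de localisation et du th\'eor\`eme de compl\`ete
r\'eductibilit\'e de Poincar\'e, sans motifs birationnels ni
\'equivalence num\'erique.
\end{abstract}

\section*{Version fran\c{c}aise abr\'eg\'ee}

Notre but est de simplifier la d\'emonstration du r\'esultat principal
de \cite{Vial}.

\begin{theoreme}[Vial; voir le th\'eor\`eme \ref{main}]
Pour qu'un motif de Chow \`a coefficients rationnels sur un corps
alg\'ebriquement clos ait tous ses groupes de Chow repr\'esentables,
il faut et il suffit qu'il soit somme finie de motifs $\un(i)$ et
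$\h_1(A)(i)$, o\`u les $A$ sont des vari\'et\'es ab\'eliennes.
\end{theoreme}

Cet \'enonc\'e prolonge des r\'esultats de Kimura \cite{Kim} et de
Gorchinskiy et Guletskii \cite{GG}. Vial construit les facteurs un \`a
un, en les relevant depuis les motifs num\'eriques, et passe d'un
degr\'e au suivant gr\^ace aux motifs birationnels. Nous montrons
directement que l'identit\'e du motif se factorise par une somme de
motifs de courbes tordus, en adaptant une r\'ecurrence
noeth\'erienne que l'on trouve chez Totaro \cite{Totaro} et Diaz
\cite{Diaz}. L'argument de Krull--Schmidt permet alors de conclure.

\section{Introduction}

We give a short proof of the main theorem of \cite{Vial} (theorem
\ref{main} below), which extends results of Kimura \cite{Kim} and of
Gorchinskiy and Guletskii \cite{GG}. Vial's proof builds the summands
of the motive one degree at a time. It compares several notions of
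representability for zero-cycles by means of the Albanese map, finds
summands modulo numerical equivalence by Jannsen's semi-simplicity
theorem \cite{Jannsen}, lifts them by \cite{Vial3}, and divides the
remainder by the Lefschetz motive using birational motives \cite{KS}.
The generalization in \cite[Theorem 4]{Vial2} relies on Jannsen's
theorem and on Kimura finite-dimensionality. A refinement involving
only the Chow groups up to a given degree is in \cite{Kahn}.

None of these tools is needed here. We factor the identity of the
motive through twisted curves, in all degrees at once (proposition
\ref{factor}), and only afterwards look for summands. The
factorization comes from a Noetherian induction descending from Bloch
and Srinivas \cite{BS}. Its closest antecedents are Totaro's
\cite[Theorem 4.1]{Totaro}, on motives whose Chow groups do not grow
under field extension, and the fact that a morphism which is onto on
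Chow groups over large fields has a section; see \cite[Theorem
3.18]{Vial2} and, for the induction we follow, \cite[Proposition
2.1]{Diaz}, where it is credited to Kahn. Those results assume control
of the whole Chow group. Representability gives no \emph{a priori}
bound on cycles modulo algebraic equivalence, and our point is that
none is required: in the induction, these cycles only contribute
exterior products. The devices of subtracting a closed fibre, of
identifying two universal domains and of specializing a motive are
standard; all three can be seen in \cite[\S\S 1--2]{Vial2}.

\medskip

Chow groups have rational coefficients. Motives are covariant, as in
\cite{Vial}: a motive $M=(X,p,n)$ consists of a smooth projective $X$
of pure dimension $d$, an idempotent correspondence $p$ and an integer
$n$, and
$$\Hom\big((X,p,n),(Y,q,m)\big)=q\circ CH_{d+n-m}(X\times Y)\circ p.$$
The Lefschetz motives are the twists $\un(i)$, $i\in\Z$, of the motive
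of a point. We put $CH_i(M)=\Hom(\un(i),M)=p_*CH_{i-n}(X)$, and
$CH_i(M)_\alg$ is the subgroup of algebraically trivial classes.
Curves are smooth and projective. We use two classical inputs.

\medskip

\noindent\textbf{Cycles with parameters.} Let $T$ be a
quasi-projective scheme, possibly singular. A correspondence $\alpha$
between smooth projective $X$ and $Y$ defines
$$\alpha_*:CH_*(T\times X)\to CH_*(T\times Y),\qquad
z\mapsto(\mathrm{pr}_{T\times Y})_*\,\delta^*(z\times\alpha),$$
where $\delta:T\times X\times Y\to T\times X\times X\times Y$ is the
regular embedding given by the diagonal of $X$. This action respects
composition, commutes with proper push-forward and flat pull-back in
$T$ and with field extension, and is $z\mapsto\alpha\circ z$ when $T$
is smooth projective \cite[Chapter 6 and \S16.1]{Fulton}. Thus
$CH_*(T\times M):=p_*CH_*(T\times X)$ is a functor of $M$. For $T$
integral with function field $K$, the sequence
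\begin{equation}\label{loc}
\bigoplus_{T'\subsetneq T\ \mathrm{closed}}CH_*(T'\times M)
\longrightarrow CH_*(T\times M)\longrightarrow CH_*(M_K)
\longrightarrow 0
\end{equation}
is exact: pass to the limit over $T'$ in the localization sequence
\cite[Proposition 1.8]{Fulton} and apply the idempotent $p_*$.

\medskip

\noindent\textbf{Motives of curves} \cite[\S\S 3--4]{Scholl}. Over an
algebraically closed field, a connected curve $C$ with Jacobian $J$
satisfies
$$\h(C)=\un\oplus\h_1(C)\oplus\un(1),\qquad \h_1(C)\simeq\h_1(J),
\qquad CH_*(\h_1(C))=CH_0(C)_\alg.$$
The functor $A\mapsto\h_1(A)$ is additive and fully faithful on
abelian varieties up to isogeny. By Poincar\'e's complete reducibility
theorem, $\h_1(C)$ is therefore a finite sum of motives $\h_1(A)$ with
$A$ simple, and for these $\End(\h_1(A))=\End(A)\otimes\Q$ is a
division ring.

\section{Representability}

Fix algebraically closed fields $k\subseteq\Omega$, of any
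characteristic, where $\Omega$ is a universal domain: it has infinite
transcendence degree over the prime field. This covers the case of
infinite transcendence degree over $k$, and also allows $k=\Omega$.

\begin{definition}[{\cite[Definition 2.1]{Vial}}]\label{def}
For a motive $M$ over $k$, the group $CH_*(M)_\alg$ is called
\emph{representable} if for each $i$ one can find a curve $C_i$ over
$\Omega$, possibly disconnected, and a morphism
$\Gamma_i:\h_1(C_i)(i)\to M_\Omega$ which maps $CH_0(C_i)_\alg$ onto
$CH_i(M_\Omega)_\alg$.
\end{definition}

We shall apply the next statement to the sum of the $\Gamma_i$.

\begin{proposition}\label{factor}
Let $f:N\to M$ be a morphism of motives over $\Omega$ such that
$CH_*(M)_\alg\subseteq f_*CH_*(N)$. Then there is a morphism
$g:M\to N$ such that $\id_M-f\circ g$ factors through a finite sum $L$
of Lefschetz motives. In particular $M$ is a direct summand of
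$N\oplus L$.
\end{proposition}

\begin{proof}
\emph{Step 1. Let $K/\Omega$ be finitely generated, with algebraic
closure $\bar K$. If $w\in CH_*(M_K)$ is algebraically trivial over
$\bar K$, then $w\in f_*CH_*(N_K)$.}

The motives $N$, $M$ and the morphism $f$ are defined over a finitely
generated field $F\subset\Omega$. The algebraically closed fields
$\Omega$ and $\bar K$ have the same infinite transcendence degree over
$F$, so they are $F$-isomorphic. Hence $f_{\bar K}$ satisfies the same
hypothesis as $f$, and $w_{\bar K}=f_*y$ for some
$y\in CH_*(N_{\bar K})$. The class $y$ and this relation are defined
over a finite extension $K'/K$. Push forward to $K$ and divide by
$[K':K]$.

\smallskip

\emph{Step 2. Write $M=(X,p,n)$. For each reduced closed subscheme
$T\subseteq X$, the space $CH_*(T\times M)$ is spanned by
$f_*CH_*(T\times N)$ and the products $t\times x$ with $t\in CH_*(T)$
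and $x\in CH_*(M)$.}

Call this span $R(T)$. Push-forward along $T'\subseteq T$ sends
$R(T')$ into $R(T)$. By Noetherian induction we may thus assume that
$R(T)$ contains the image of $CH_*(T'\times M)$ for all closed
$T'\subsetneq T$. This settles the case where $T$ is empty or
reducible.

Let $T$ be integral, with function field $K$ and smooth locus $U$, and
let $z\in CH_*(T\times M)$. Choose $u\in U(\Omega)$ and let
$z_u\in CH_*(X)$ be the fibre of $z$ at $u$. The classes $z_{\bar K}$
and $(z_u)_{\bar K}$ on $X_{\bar K}$ are the fibres of one family at
two $\bar K$-points of the smooth connected variety $U_{\bar K}$,
namely the geometric generic point of $U$ and $u$. They are therefore
algebraically equivalent. So, with $x=p_*z_u$, the generic fibre of
$z-[T]\times x$ is algebraically trivial over $\bar K$. By step 1 and
the surjectivity in \eqref{loc} for $N$, there is
$y\in CH_*(T\times N)$ such that
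$$z-[T]\times x-f_*y$$
vanishes in $CH_*(M_K)$. By \eqref{loc} and the induction hypothesis
this class lies in $R(T)$, and so does $z$.

\smallskip

\emph{Step 3.} Apply step 2 to $T=X$ and to the class
$p\in CH_*(X\times M)$. Keeping the components of dimension
$d=\dim X$, we find a finite sum
$$p=f\circ y+\sum_j t_j\times x_j$$
with $y\in\Hom(\h(X)(n),N)$, $x_j\in\Hom(\un(i_j),M)$ and
$t_j\in CH_{d+n-i_j}(X)=\Hom(\h(X)(n),\un(i_j))$. Since
$t_j\times x_j=x_j\circ t_j$, composing with $p$ on the right gives
$$\id_M=f\circ(y\circ p)+\sum_j x_j\circ(t_j\circ p).$$
Take $g=y\circ p$ and $L=\bigoplus_j\un(i_j)$.
\end{proof}

\section{Main theorem}

It remains to descend from $\Omega$ to $k$ and to identify the
summands. Both steps are standard, the second being a case of the
Krull--Schmidt theorem, and we include the proofs. Note that $M$ is a
direct summand of $P_1\oplus\dots\oplus P_m$ exactly when
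$\id_M=\sum_j b_ja_j$ for some $a_j:M\to P_j$ and $b_j:P_j\to M$.

\begin{lemma}\label{descent}
Let $M=(X,p,n)$ be a motive over $k$. If $M_\Omega$ is a direct
summand of a finite sum $\bigoplus_j\h(C_j)(n_j)$ for connected curves
$C_j$ over $\Omega$, then $M$ is a direct summand of such a sum for
connected curves over $k$.
\end{lemma}

\begin{proof}
Write $p_\Omega=\sum_j b_ja_j$ as above. The curves, the
correspondences and this relation are defined over the function field
of a smooth connected $k$-variety $S$. After shrinking $S$, the $C_j$
extend to smooth projective families of connected curves over $S$, the
$a_j$ and $b_j$ extend to relative correspondences, and the relation
holds in $CH_*(S\times X\times X)$. Choose $s\in S(k)$. Restriction to
the fibre at $s$ commutes with flat pull-backs, intersection products
and proper push-forwards \cite[\S10.1]{Fulton}, hence with
composition. Thus $p=\sum_j b_{j,s}a_{j,s}$, and
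$\id_M=\sum_j(p\,b_{j,s})(a_{j,s}\,p)$.
\end{proof}

\begin{lemma}\label{KS}
Let $P_1,\dots,P_m$ be motives whose endomorphism rings are division
rings. Every direct summand $M$ of $\bigoplus_jP_j$ is isomorphic to
the sum of some of the $P_j$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Write
$\id_M=\sum_jb_ja_j$. If $a_1b_1=0$, then $b_1a_1$ has square zero, so
$\sum_{j\geq2}b_ja_j=\id_M-b_1a_1$ is invertible and $M$ is a summand
of $\bigoplus_{j\geq2}P_j$. Otherwise $a_1b_1$ is invertible, and the
idempotent $b_1(a_1b_1)^{-1}a_1$ splits $M$ as $P_1\oplus M'$ with
$a_1$ vanishing on $M'$. Then $M'$ is a summand of
$\bigoplus_{j\geq2}P_j$. In both cases the induction hypothesis
applies.
\end{proof}

\begin{theorem}[Vial \cite{Vial}]\label{main}
For a motive $M$ over $k$, the following are equivalent.

$i)$ The group $CH_*(M)_\alg$ is representable.

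$ii)$ The motive $M$ is isomorphic to a finite sum of motives of the
form $\un(i)$ or $\h_1(A)(i)$, with $i\in\Z$ and $A$ an abelian
variety over $k$.
\end{theorem}

\begin{proof}
$i\Rightarrow ii$. Only finitely many groups $CH_i(M_\Omega)$ are
non-zero. Summing over these $i$, apply proposition \ref{factor} to
$$f=\sum_i\Gamma_i:\ \bigoplus_i\h_1(C_i)(i)\longrightarrow M_\Omega.$$
As $\un$ is a summand of $\h(\mathbf{P}^1)$, we see that $M_\Omega$ is
a summand of a finite sum of twisted motives of connected curves. By
lemma \ref{descent}, so is $M$. Such a sum decomposes into motives
$\un(i)$ and $\h_1(A)(i)$ with $A$ simple, and lemma \ref{KS} gives
$(ii)$.

$ii\Rightarrow i$. Representability holds for $\un$, which has no
non-zero algebraically trivial class, and for $\h_1(C)$, with
$\Gamma_0=\id$. It passes to twists, to finite sums (take disjoint
unions of curves) and to summands (compose $\Gamma_i$ with the
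projection). Finally, every abelian variety $A$ is an isogeny factor
of a Jacobian, so $\h_1(A)$ is a summand of some $\h_1(C)$.
\end{proof}

Proposition \ref{factor} places no restriction on $N$. It therefore
also yields the following statement, which is obtained for
finite-dimensional $N$ in \cite[Theorem 7]{Vial2}.

\begin{corollary}
If a morphism $f:N\to M$ of motives over $\Omega$ is onto on
algebraically trivial cycles in all degrees, then it is onto on
homologically trivial cycles in all degrees.
\end{corollary}

\begin{proof}
Take $g$ and $L$ as in proposition \ref{factor}. A homologically
trivial class $x\in CH_*(M)$ has zero image in $CH_*(L)$, because the
cycle class map of $L$ is injective. Hence $x=f_*(g_*x)$, and $g_*x$
is homologically trivial.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} S. Bloch and V. Srinivas, Remarks on correspondences and
algebraic cycles, \emph{Amer. J. Math.} 105 (1983), 1235--1253.

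\bibitem{Diaz} H. Diaz, The motive of the Fano surface of lines,
arXiv:1602.06403.

\bibitem{Fulton} W. Fulton, \emph{Intersection theory}, second
edition, Springer, 1998.

\bibitem{GG} S. Gorchinskiy and V. Guletskii, Motives and
representability of algebraic cycles on threefolds over a field,
\emph{J. Algebraic Geom.} 21 (2012), 347--373.

\bibitem{Jannsen} U. Jannsen, Motives, numerical equivalence, and
semi-simplicity, \emph{Invent. Math.} 107 (1992), 447--452.

\bibitem{Kahn} B. Kahn, Some remarks on the smash-nilpotence
conjecture, arXiv:2311.14362.

\bibitem{KS} B. Kahn and R. Sujatha, Birational motives, I: pure
birational motives, \emph{Ann. K-Theory} 1 (2016), 379--440.

\bibitem{Kim} S.-I. Kimura, Surjectivity of the cycle map for Chow
motives, in \emph{Motives and algebraic cycles}, Fields Inst. Commun.
56, Amer. Math. Soc., 2009, 157--165.

\bibitem{Scholl} A. J. Scholl, Classical motives, in \emph{Motives},
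Proc. Sympos. Pure Math. 55, Part 1, Amer. Math. Soc., 1994, 163--187.

\bibitem{Totaro} B. Totaro, The motive of a classifying space,
\emph{Geom. Topol.} 20 (2016), 2079--2133.

\bibitem{Vial} C. Vial, Pure motives with representable Chow groups,
\emph{C. R. Acad. Sci. Paris, Ser. I} 348 (2010), 1191--1195;
arXiv:1111.3662.

\bibitem{Vial3} C. Vial, Projectors on the intermediate algebraic
Jacobians, \emph{New York J. Math.} 19 (2013), 793--822.

\bibitem{Vial2} C. Vial, Remarks on motives of abelian type,
\emph{Tohoku Math. J.} 69 (2017), 195--220.

\end{thebibliography}

\end{document}
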